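\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\sd}{\mathsf{d}}

\begin{document}

\title{Limit cycles and the Liouvillian spectrum of mean-field open quantum systems}
\author{Claude}
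\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Gorini-Kossakowski-Sudarshan-Lindblad (GKSL) generator of $N$ finite-level
systems with mean-field pair interactions and non-degenerate local noise. We assume neither
detailed balance, nor weak coupling, nor a continuous symmetry. If the chain recurrent set of
the mean-field flow consists of finitely many hyperbolic orbits, then we find all eigenvalues
within distance $O(1/N)$ of the imaginary axis, with their multiplicities. Each stable
equilibrium contributes one eigenvalue of size $o(1/N)$. Each stable limit cycle of frequency
$\omega$ contributes the parabola $\ii k\omega+(\ii k\delta-k^2D)/N+o(1/N)$, $k\in\mathbb{Z}$,
with an explicit $D>0$. There are no others. Thus, a stable mean-field cycle yields a continuous
time crystal in the spectral sense. When the cycle is the only attractor, we obtain the exact
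trace-norm mixing profile on the time scale $N$. When a hyperbolic equilibrium attracts every
orbit, the gap stays open, and permutation-invariant states mix with a cutoff at time
$(\log N)/(2\lambda)$, where $\lambda$ is the decay rate of the linearized flow. The proofs
combine a smoothing estimate with a variation of constants formula for the derivatives of
$N$-body observables.
\end{abstract}

\noindent{\it AMS}: 81S22, 82C10, 47D07, 37D15, 60J27.

\section{Introduction}

This paper relates the attractors of a mean-field quantum master equation to the spectrum and
the mixing time of the $N$-body system from which the equation is derived.

We consider $N$ copies of a $q$-level system. In the Heisenberg picture they evolve by
$P_t=e^{t\cL_N}$, where
\begin{equation}\label{eq:model}
\cL_N=\sum_{j=1}^N\ell_j+\frac1N\,\mathcal{V}_N,
\qquad
\mathcal{V}_n=\sum_{j\le n}\ell'_j+\sum_{i<j\le n}w_{ij}.
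\end{equation}
Here, $\ell,\ell'$ are linear maps on $M_q(\mathbb{C})$, the linear map $w$ on
$M_q(\mathbb{C})^{\otimes2}$ commutes with the exchange of the factors, and subscripts indicate
sites. We assume that $\ell$ and every $\mathcal{V}_n$ are GKSL generators. This covers pair
Hamiltonians, pair jumps, and collective jumps $\sum_jL_j$. As $N\to\infty$, the one-site
density matrix $x$ obeys the non-linear equation
\begin{equation}\label{eq:MF}
\dot x=b(x):=\ell_\star(x)+\Tr_2w_\star(x\otimes x),
\end{equation}
where $\star$ denotes the dual map. Limits of this type are established on bounded time
intervals in, e.g., \cite{HL,AM,BCFN}, and recently with relative entropy methods in
\cite{AC,GLW}.

Equations like \eqref{eq:MF} can have several attractors and stable oscillations. For a laser
model, Fagnola and Mora \cite{FM} proved that a stable cycle of density operators is born in a
Hopf bifurcation. In contrast, the $N$-body semigroup typically relaxes to a unique stationary
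state. The usual explanation is spectral: a dissipative phase transition closes the gap of
$\cL_N$ \cite{MBBC}, and in a continuous time crystal a ladder of eigenvalues approaches the
imaginary axis \cite{Iemini}. Dutta, Zhang and Haque \cite{DZH} proposed a general picture, in
which a stable equilibrium gives a gap determined by the Jacobian and a stable cycle gives a
parabolic branch of eigenvalues. Their evidence is numerical and semiclassical. For classical
noisy flows, such parabolas appear in \cite{Gaspard}.

The difficulty in proving this picture is that $\cL_N$ is not normal and acts on a space of
dimension $q^{2N}$. Hence, approximate eigenvectors need not be close to eigenvalues, and the
convergence of local observables does not exclude further slow modes. A sufficient condition
for gaplessness is discussed in \cite{SPI}. Tindall \cite{Tindall} constructs oscillating modes
with residual $O(1/S)$ for a collective spin $S$ having a continuum of closed orbits, and
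locates the corresponding eigenvalues numerically. Gap theorems for all-to-all quantum systems
have been obtained under detailed balance, at high temperature \cite{Berg} and for the
mean-field Heisenberg model \cite{BBLRS,RMCG}. We know of no theorem that derives the slow
eigenvalues of a general generator \eqref{eq:model} from the dynamics of \eqref{eq:MF}.

We prove such a theorem in the presence of non-degenerate local noise. First, for flows of
Morse-Smale type we determine the whole spectrum of $\cL_N$ in any half-plane
$\Re z>-\Lambda/N$, up to $o(1/N)$. Only the attractors contribute, and they contribute as
predicted. Second, if the only attractor is a cycle, then the gap is $(D+o(1))/N$, and the
worst-case trace distance to equilibrium converges to that of a Brownian motion on the circle.
Third, if a hyperbolic equilibrium is globally attracting, then the system mixes in time
$O(\log N)$, and we find the sharp gap and a cutoff in the permutation-invariant sector. The
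classical prototype of this last statement is \cite{LLP}. Our hypotheses exclude chaotic
attractors, bosonic modes, and systems with purely collective noise, such as the spin models
of \cite{Iemini,DZH,Tindall}.

The method comes from \cite{FM}. There, the mean fields are replaced by the solution of a
closed ordinary differential equation, which makes the master equation linear, and the linear
equation is controlled by a variation of constants formula around a contraction semigroup. We
apply this scheme to the \emph{derivatives} of an $N$-body observable. They satisfy the GKSL
equation perturbed by terms containing the mean-field operators. Replacing these operators by
the classical trajectory shows that the derivatives are transported by the linearized flow, in
operator norm. The errors are controlled by a smoothing estimate, which we prove with the
interpolation argument behind the reverse Poincar\'e inequality \cite{BGL}. As a result, at
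times of order $N$ the semigroup factors in norm through the continuous functions on the
attractors. Playing a contraction estimate against a compact limit is in the spirit of
\cite{KL}.

Section \ref{sec:main} contains the main results. Section \ref{sec:linear} states the
estimates on the linear equation, which hold for any mean-field flow. All proofs are in Section
\ref{sec:proofs}.

\subsection{Notation}

Let $m=q^2-1$, and let $e_0=I,e_1,\dots,e_m$ be Hermitian matrices with
$\Tr(e_\alpha e_\beta)=q\,\delta_{\alpha\beta}$. The coordinates $x_\alpha=\Tr(xe_\alpha)$,
$1\le\alpha\le m$, identify the density matrices with a convex body $K\subset\mathbb{R}^m$. We
set $E(A)=q^{-1}\Tr(A)I$, so that $E_j$ is the normalized partial trace over site $j$. For a
state $\rho$ we write $\rho(A)=\Tr(\rho A)$ and $\rho_t=\rho\circ P_t$. For a linear map
$\mathcal{K}$,
\[
\Gamma_{\mathcal{K}}(A)=\mathcal{K}(A^*A)-A^*\mathcal{K}(A)-\mathcal{K}(A)^*A,
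\qquad \Gamma=\Gamma_{\cL_N}.
\]

We denote by $\Sym$ the average over permutations of the sites, and by $\fA_n$ the algebra of
permutation-invariant operators on $n$ sites. The symbol
$\langle A\rangle(y)=\Tr(y^{\otimes n}A)$ is a linear bijection from $\fA_n$ onto the
polynomials of degree at most $n$ on $\mathbb{R}^m$. We write $[f]_n$ for the operator with
symbol $f$, and $\|f\|_n$ for its operator norm. Since
$[fg]_{n+n'}=\Sym([f]_n\otimes[g]_{n'})$,
\begin{equation}\label{eq:submult}
\sup_K|f|\le\|f\|_{n+1}\le\|f\|_n,\qquad \|fg\|_{n+n'}\le\|f\|_n\|g\|_{n'} .
\end{equation}
The mean fields are $M_\alpha=[y_\alpha]_N=N^{-1}\sum_j(e_\alpha)_j$. For $A=[f]_N$ we put
\[
G^k(A)=[\nabla^kf]_N,\qquad \sd_k(A)=\max_{1\le i\le k}\|\nabla^if\|_{N-i}.
\]
The norm of an array is the largest norm of its entries, and products of arrays include the
natural contraction of indices. The constants $C,c>0$ do not depend on $N$, the symbols
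$O(\cdot)$ and $o(\cdot)$ refer to the operator norm as $N\to\infty$, and $N$ is always large.
``Smooth'' means $C^\infty$ near $K$, unless another domain is indicated.

\section{Slow spectrum and mixing}\label{sec:main}

\subsection{Invariant sets}

The following assumption is in force throughout. It says that the Kossakowski matrix of $\ell$
is positive definite. For a qubit, it holds if decay, pumping and dephasing have positive
rates, however small.

\begin{hypothesis}\label{h:noise}
For some $\gamma>0$, the map $\ell-\gamma(E-\mathrm{id})$ is a GKSL generator.
\end{hypothesis}

The jump operators of $\cL_N$ then generate the full matrix algebra. Hence $P_t$ is
irreducible, and every state converges to a unique stationary state $\pi_N$ (see
\cite{Frigerio,FR}). We let $\gap(\cL_N)$ be the minimum of $-\Re z$ over the non-zero
eigenvalues $z$, and we set
\[
\Delta_N(t)=\max_\rho\tfrac12\Tr|\rho_t-\pi_N|.
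\]

The quadratic vector field $b$ points strictly into $K$ along $\partial K$. Indeed, let $A$ be
a rank-one projection with $\Tr(xA)=0$. Positivity of the semigroups gives
$\Tr(x\ell(A))\ge\gamma/q$ and $\Tr(x^{\otimes n}\mathcal{V}_n(A_1))\ge0$. Dividing the latter
by $n\to\infty$ we get $\Tr(b(x)A)\ge\gamma/q$. We write $\Phi_t$ for the flow of $b$, and
$\Phi'_t,\Phi_t''$ for its spatial derivatives.

\begin{hypothesis}\label{h:MS}
The chain recurrent set $\cR$ of $(\Phi_t)_{t\ge0}$ on $K$ is a finite union of hyperbolic
equilibria and hyperbolic periodic orbits.
\end{hypothesis}

Let $\cZ_1,\dots,\cZ_r$ be the attracting orbits in $\cR$, and let $\cZ$ be their union. If
$\cZ_j$ is a cycle of period $2\pi/\omega_j$, then its basin carries a smooth asymptotic phase
$\theta_j$, with values in $\mathbb{R}/2\pi\mathbb{Z}$, such that
$b\cdot\nabla\theta_j=\omega_j$ (see \cite{Guck}). We define
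\begin{equation}\label{eq:a}
a_x(\xi)=\Tr\bigl(x\,\Gamma_\ell(\xi\cdot e)\bigr)
+\tfrac12\Tr\bigl((x\otimes x)\,\Gamma_w(\xi\cdot e\otimes I+I\otimes\xi\cdot e)\bigr)
\end{equation}
and
\[
D_j=\frac1{2\pi}\int_{\cZ_j}\tfrac12a(\nabla\theta_j)\,d\theta_j>0,\qquad
\delta_j=\frac1{2\pi}\int_{\cZ_j}\cD\theta_j\,d\theta_j\in\mathbb{R},
\]
where $\cD$ is the differential operator of Theorem \ref{th:Weyl}. A \emph{mode} is a pair
$(j,k)$, with $k\in\mathbb{Z}$ if $\cZ_j$ is a cycle and $k=0$ if $\cZ_j$ is an equilibrium.
To it we associate
\[
z_{jk}=\ii k\omega_j+\frac{\ii k\delta_j-k^2D_j}{N},
\]
where terms containing $k$ are read as $0$ when $k=0$.

\subsection{Long-time behavior}

Our main result concerns the spectrum on the full algebra $M_q(\mathbb{C})^{\otimes N}$.

\begin{theorem}\label{th:spec}
Assume Hypotheses \ref{h:noise} and \ref{h:MS}. Let $\Lambda>0$ differ from all the numbers
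$k^2D_j$. For large $N$, the eigenvalues of $\cL_N$ with $\Re z>-\Lambda/N$, repeated according
to algebraic multiplicity, are in one-to-one correspondence with the modes such that
$k^2D_j<\Lambda$. The eigenvalue corresponding to $(j,k)$ is $z_{jk}+o(1/N)$.
\end{theorem}

\begin{proof}
See Section \ref{pf:spec}.
\end{proof}

In particular, $N\gap(\cL_N)$ tends to $0$ if there are at least two attractors, to $D_1$ if
the only attractor is a cycle, and to $\infty$ if the only attractor is an equilibrium. In the
second case we also describe the approach to $\pi_N$.

\begin{corollary}\label{cor:mix}
Under the hypotheses of Theorem \ref{th:spec}, let the only attractor be a cycle. Then, for
every $\tau>0$,
\[
\lim_{N\to\infty}\Delta_N(N\tau)=\Delta(\tau):=
\frac1{4\pi}\int_0^{2\pi}\Bigl|\sum_{k\ne0}e^{-k^2D_1\tau+\ii k\theta}\Bigr|\,d\theta .
\]
Moreover, for each fixed $n$ the $n$-site marginal of $\pi_N$ converges to
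$\frac1{2\pi}\int_{\cZ_1}x^{\otimes n}\,d\theta_1(x)$.
\end{corollary}

\begin{proof}
See Section \ref{pf:mix}.
\end{proof}

We next consider a globally stable equilibrium. Let $\Delta_N^{\rm sym}$ be defined as
$\Delta_N$, with the maximum restricted to permutation-invariant states.

\begin{theorem}\label{th:eq}
Assume Hypothesis \ref{h:noise}. Suppose that all orbits in $K$ converge to $x_*$, and that
$\lambda:=-\max\Re\operatorname{spec}b'(x_*)>0$. Then $\gap(\cL_N|_{\fA_N})\to\lambda$, and
\[
\lim_{N\to\infty}\Delta_N^{\rm sym}\Bigl(s\,\frac{\log N}{2\lambda}\Bigr)=
\begin{cases}1&\text{if }0<s<1,\\0&\text{if }s>1.\end{cases}
\]
Furthermore, $\gap(\cL_N)\ge c$ and $\Delta_N(t)\le CNe^{-ct}$ for all $t\ge0$.
\end{theorem}

\begin{proof}
See Section \ref{pf:eq}.
\end{proof}

As an application, take the superradiant laser \cite{MYCH}. With
$\mathsf{Dis}[L]A=L^*AL-\frac12\{L^*L,A\}$, it is given by $q=2$,
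\[
\ell=\tfrac{\ii\omega}2[\sigma^3,\cdot\,]+\kappa_-\mathsf{Dis}[\sigma^-]
+\kappa_+\mathsf{Dis}[\sigma^+]+\tfrac{\kappa_0}2\mathsf{Dis}[\sigma^3],
\qquad \mathcal{V}_n=\nu\,\mathsf{Dis}\Bigl[\sum_{j\le n}\sigma_j^-\Bigr],
\]
where $\omega,\nu,\kappa_\pm,\kappa_0>0$. Put $\gamma_\parallel=\kappa_++\kappa_-$,
$\gamma_\perp=\kappa_0+\gamma_\parallel/2$, $d=(\kappa_+-\kappa_-)/\gamma_\parallel$ and
$Z_0=2\gamma_\perp/\nu$.

\begin{corollary}\label{cor:laser}
If $d<Z_0$, then Theorem \ref{th:eq} applies with
$\lambda=\min\{\gamma_\parallel,\nu(Z_0-d)/2\}$. If $d>Z_0$, then Theorem \ref{th:spec} and
Corollary \ref{cor:mix} apply with $\omega_1=\omega$ and
\[
D_1=\frac{\nu\gamma_\perp(1+Z_0)}{2\gamma_\parallel(d-Z_0)} .
\]
\end{corollary}

\begin{proof}
See Section \ref{pf:laser}.
\end{proof}

\begin{remark}
Hypothesis \ref{h:MS} is stable under small $C^1$ perturbations of $b$. Hence, the parabolic
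branch of the laser survives weak terms that break its $U(1)$ symmetry, such as a transverse
drive.
\end{remark}

\section{Linear equation for the derivatives}\label{sec:linear}

This section uses only Hypothesis \ref{h:noise}. We first dispose of the observables that are
not permutation-invariant.

\begin{theorem}\label{th:nonsym}
For every operator $A$ and $t\ge0$, $\|P_t(A-\Sym A)\|\le CNe^{-ct}\|A\|$.
\end{theorem}

\begin{proof}
See Section \ref{pf:nonsym}.
\end{proof}

A general $A\in\fA_N$ only satisfies $\sd_k(A)\le CN^k\|A\|$. The noise halves the exponent.

\begin{theorem}\label{th:smooth}
Let $A\in\fA_N$, $0<t\le1$ and $k\in\{1,2\}$. Then
\[
\sd_1(P_tA)\le C\sqrt{N/t}\,\|A\|,\quad \sd_k(P_tA)\le C\sd_k(A),\quad
\sd_{k+1}(P_tA)\le C\sqrt{N/t}\,\sd_k(A).
\]
Consequently, $\sd_k(P_tA)\le CN^{k/2}\|A\|$ for all $t\ge1$ and $k\le3$.
\end{theorem}

\begin{proof}
See Section \ref{pf:smooth}.
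\end{proof}

To insert the classical trajectory in place of the mean fields, we use the Weyl functional
calculus \cite{Anderson}. For $\varphi(y)=\int\hat\varphi(\xi)e^{\ii\xi\cdot y}d\xi$ in
$C_c^\infty(\mathbb{R}^m)$, set
\[
\Op(\varphi)=\int\hat\varphi(\xi)\,U_\xi\,d\xi,\qquad U_\xi=e^{\ii\xi\cdot M}.
\]
For complex $\zeta$ we have
$\|e^{\ii\zeta\cdot M}\|\le\exp\max_{x\in K}(-\Im\zeta\cdot x)$. By the Paley-Wiener-Schwartz
theorem, $\Op(\varphi)$ depends only on the values of $\varphi$ near $K$. It is therefore
defined for all smooth $\varphi$. Moreover, $\Op(\varphi)^*=\Op(\bar\varphi)$, and $\Op$ sends
a monomial to the symmetrized product of the $M_\alpha$.

For $x\in K$ and $u\in[0,1]$, let $Q_u$ apply the map $A\mapsto uA+(1-u)\Tr(xA)I$ at every
site. It is unital and completely positive, and it acts on symbols by
$Q_uf=f\circ\Psi_u$, where $\Psi_u(y)=x+u(y-x)$.

\begin{theorem}\label{th:Weyl}
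The following estimates are uniform for $\varphi,\psi$ in bounded sets of smooth functions.
\begin{itemize}
\item[(i)] $\Op(\varphi)\Op(\psi)=\Op(\varphi\psi)+O(N^{-1})$ and
$\{\Op(\varphi),\Op(\psi)\}=2\Op(\varphi\psi)+O(N^{-2})$. For a fixed polynomial $p$,
$[p]_N=\Op(p)+O(N^{-1})$. For $A\in\fA_N$, $[\Op(\varphi),A]=O(\sd_1(A)/N)$.
\item[(ii)] To each state $\rho$ corresponds a probability measure $\mu_\rho$, supported in a
fixed compact set, such that $\rho(\Op(\varphi))=\int\varphi\,d\mu_\rho+O(N^{-1})$ for
$\varphi\in C_c^\infty(\mathbb{R}^m)$. In particular, $\|\Op(\varphi)\|\le\sup_K|\varphi|+o(1)$,
and $\Op(\varphi)\ge-C/N$ if $\varphi\ge0$ near $K$.
\item[(iii)] There is a real differential operator $\cD=\frac12a:\nabla^2+\beta\cdot\nabla$
with polynomial coefficients such that
\[
\cL_N\Op(\varphi)=\Op(b\cdot\nabla\varphi+N^{-1}\cD\varphi)+O(N^{-2}).
\]
Here $a$ is the quadratic form \eqref{eq:a}, and $a_x(\xi)\ge\gamma|\xi|^2$ on $K$.
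\item[(iv)] For every operator $X$, uniformly in $t\le T$, $x\in K$ and $u\in[0,1]$,
\begin{align*}
P_t(X\Op(\varphi))&=P_t(X)\Op(\varphi\circ\Phi_t)+O(N^{-1/2}\|X\|),\\
Q_u(X\Op(\varphi))&=Q_u(X)\Op(\varphi\circ\Psi_u)+O(N^{-1/2}\|X\|).
\end{align*}
\end{itemize}
\end{theorem}

\begin{proof}
See Section \ref{pf:Weyl}.
\end{proof}

We will use two consequences repeatedly. By (i), $\Op(\varphi)\ge-C/N^2$ if $\varphi$ is a
finite sum of squares of real smooth functions. By (iv) with $u=0$,
\begin{equation}\label{eq:eval}
\langle X\Op(\varphi)\rangle(x)=\langle X\rangle(x)\,\varphi(x)+O(N^{-1/2}\|X\|).
\end{equation}

The next statement is the $N$-body counterpart of the variation of constants formula of
\cite{FM}. It is an approximate chain rule.

\begin{theorem}\label{th:VC}
Fix $T>0$. Let $A\in\fA_N$ and $\bar\sd_k=\sup_{t\le T}\sd_k(P_tA)$. Then
\begin{align*}
G^1(P_TA)&=P_T(G^1(A))\Op(\Phi_T')+O_T\bigl(N^{-1/2}\bar\sd_1+N^{-1}\bar\sd_2\bigr),\\
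G^2(P_TA)&=P_T(G^2(A))\Op(\Phi_T'\otimes\Phi_T')+P_T(G^1(A))\Op(\Phi_T'')
+O_T\bigl(N^{-1/2}\bar\sd_2+N^{-1}\bar\sd_3\bigr).
\end{align*}
\end{theorem}

\begin{proof}
See Section \ref{pf:VC}.
\end{proof}

The flow does not contract in the direction of $b$. In this direction we use instead the noise
accumulated over a time of order $N$.

\begin{theorem}\label{th:along}
Fix $\tau>0$. If $A\in\fA_N$, $\|A\|\le1$ and $t\ge N\tau$, then
\[
\|G^1(P_tA)\Op(b)\|\le C,\qquad \|G^2(P_tA)\Op(b)\|\le C\sqrt N .
\]
\end{theorem}

\begin{proof}
See Section \ref{pf:along}.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of the theorems of Section \ref{sec:linear}}

For $n\le N$ we write $\cL^n=\sum_{j\le n}\ell_j+N^{-1}\mathcal{V}_n$, which is a GKSL
generator on $n$ sites. The maps $\ell,\ell',w$ annihilate the identity. The terms of $\cL_N$
that involve a given site have total norm at most $C$.

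\subsubsection{Proof of Theorem \ref{th:nonsym}}\label{pf:nonsym}

\begin{proof}
Let $B$ be odd under the exchange of sites $1$ and $2$, so that $E_1E_2B=0$. The GKSL generator
$\cL_N-\gamma(E_1+E_2-2)$ commutes with this exchange. Denote its semigroup by $S_t$. In the
Dyson series
\[
P_h=e^{-2\gamma h}\sum_{n\ge0}\gamma^n\int_{s_0+\dots+s_n=h}
S_{s_0}(E_1+E_2)S_{s_1}\cdots(E_1+E_2)S_{s_n},
\]
the $n$th summand has norm at most $(2\gamma h)^n/n!$. Up to $O(s)$, the map $S_s$ is the
semigroup of $\cL^{N-2}$ on the last $N-2$ sites, which commutes with $E_1$ and $E_2$. Hence
$E_2S_sE_1$ and $E_1S_sE_2$ have norm at most $Cs$ on odd operators. If $Ch\le1/2$, then the
bound $2\gamma^2h^2$ for $n=2$ improves to $3\gamma^2h^2/2$ on odd operators. Thus
$\|P_hB\|\le(1-e^{-2\gamma h}\gamma^2h^2/2)\|B\|$, and so $\|P_tB\|\le Ce^{-ct}\|B\|$.

Every permutation is a product of fewer than $N$ transpositions. Therefore, $A-\Sym A$ is an
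average of sums of fewer than $N$ operators, each of norm at most $2\|A\|$ and odd under some
transposition.
\end{proof}

\subsubsection{Proof of Theorem \ref{th:smooth}}\label{pf:smooth}

We begin with some elementary properties of symbols.

\begin{lemma}\label{le:symb}
\begin{itemize}
\item[(a)] If $\deg f\le n$ and $x\in K$, then
\[
[f]_n-E_1[f]_n=\frac1n\sum_{\alpha\ge1}e_\alpha\otimes[\partial_\alpha f]_{n-1},
\qquad \|f-f(x)\|_n\le C\|\nabla f\|_{n-1}.
\]
\item[(b)] Let $p$ be a fixed polynomial of degree at most $l\in\{1,2\}$, and let
$\deg g\le N-l$. Up to errors $O(\|\nabla g\|_{N-l-1}/N)$ we have
$I^{\otimes l}\otimes[g]_{N-l}=[g]_N$ and $[pg]_N=[g]_N[p]_N$.
\item[(c)] If $\deg g\le N-1$ and $s_{\alpha\beta}(y)=\Tr(ye_\beta e_\alpha)-y_\alpha y_\beta$,
then
\[
[g]_NM_\alpha=\Bigl[y_\alpha g+N^{-1}\sum_{\beta\ge1}s_{\alpha\beta}\,\partial_\beta g\Bigr]_N .
\]
\item[(d)] If $0\le Z\in\fA_{n-1}$, then $\|Z\|\le q^2\|\Sym(I\otimes Z)\|$.
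\end{itemize}
\end{lemma}

\begin{proof}
Write $[f]_n=\sum_{\alpha\ge0}e_\alpha\otimes A_\alpha$. By symmetry,
$\partial_\alpha f=n\langle A_\alpha\rangle$, which gives the first part of (a). Part (c)
follows by computing the symbol of $[g]_N(e_\alpha)_1$ from the same decomposition. For the
second part of (a), replace the sites one at a time by the state $x$. Each replacement costs at
most $2\|[f]_n-E_1[f]_n\|$.

By (a), exchanging an idle site of $I^{\otimes l}\otimes[g]_{N-l}$ with an active one changes
this operator by $O(\|\nabla g\|_{N-l-1}/N)$. Any permuted copy is reached in at most $l$
exchanges. This proves the first part of (b). Multiplying it by $[p]_l\otimes I$ and
symmetrizing gives the second part.

For (d), let $\varrho$ be the normalized spectral projection of $Z$ for the eigenvalue $\|Z\|$.
The vectorization $\Omega\in(\mathbb{C}^q\otimes\mathbb{C}^q)^{\otimes(n-1)}$ of
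$\sqrt\varrho$ is a symmetric unit vector. Letting $Z$ act on the first factors, we have
$Z\Omega=\|Z\|\Omega$. The one-site marginal of $\Omega$ has a unit eigenvector $v$ with
eigenvalue $p\ge q^{-2}$. The projection $\Xi$ of $v\otimes\Omega$ onto the symmetric tensors
satisfies $\|\Xi\|^2=(1+(n-1)p)/n\ge q^{-2}$, and
\[
\langle\Xi,\Sym(I\otimes Z)\Xi\rangle=\langle\Xi,(I\otimes Z)\Xi\rangle
\ge\|Z\|\,|\langle v\otimes\Omega,\Xi\rangle|^2=\|Z\|\,\|\Xi\|^4. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:smooth}]
Let $N-2\le n\le N$, $A_t=e^{t\cL^n}A=[f_t]_n$, and $p_k(t)=\|\nabla^kf_t\|_{n-k}$. Put
$p_0=0$. We claim that for $k=1,2$,
\begin{equation}\label{eq:der}
\frac d{dt}[\nabla^kf_t]_{n-k}=\cL^{n-k}[\nabla^kf_t]_{n-k}+O\bigl(p_k(t)+p_{k-1}(t)\bigr).
\end{equation}
Expand $A_t=\sum_{\beta\in\{0,\dots,m\}^k}e_\beta\otimes A_\beta$ on the first $k$ sites. If
$\alpha$ has no zero entry, then $A_\alpha$ is the corresponding entry of
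$[\nabla^kf_t]_{n-k}$ divided by $n!/(n-k)!$. If $\beta$ has exactly one zero entry, then
Lemma \ref{le:symb}(a) gives $\|A_\beta-E_lA_\beta\|\le Cp_kN^{-k}$ for $l>k$, and also
$\|A_\beta\|\le Cp_1/N$ when $k=2$. Now take the $\alpha$-component of the terms of $\cL^nA_t$
that involve the first $k$ sites. The one-site terms only see the $A_\beta$ without zero
entries. The term $N^{-1}w_{12}$, present when $k=2$, does not see $A_{00}$. The term
$N^{-1}w_{jl}$, with $j\le k<l$, only sees $\beta$ that agree with $\alpha$ off $j$, and it
only sees $A_\beta-E_lA_\beta$ if $\beta_j=0$. The total is $O((p_k+p_{k-1})N^{-k})$, which
proves \eqref{eq:der}.

Let $G_{j\alpha}(t)$ be the copy of $[\partial_\alpha f_t]_{n-1}$ on the sites other than $j$.
With $B=A-E_jA$ we have $\Gamma_{E_j-\mathrm{id}}(A)=E_j(B^*B)+B^*B$. Since $\Gamma$ is
additive in the generator and non-negative for GKSL generators, Hypothesis \ref{h:noise} gives
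\begin{equation}\label{eq:Gamma}
\Gamma_{\cL^n}(A_t)\ge\gamma n^{-2}\sum_{j,\alpha}G_{j\alpha}(t)^*G_{j\alpha}(t).
\end{equation}
Differentiating $e^{s\cL^n}(A_{t-s}^*A_{t-s})$ in $s$ yields
\begin{equation}\label{eq:interp}
\int_0^te^{s\cL^n}\Gamma_{\cL^n}(A_{t-s})\,ds=e^{t\cL^n}(A^*A)-A_t^*A_t\le\|A\|^2 .
\end{equation}
By \eqref{eq:der}, $\frac d{dt}G_{j\alpha}=\cL^nG_{j\alpha}+O(p_1)$. Applying variation of
constants on $[t-s,t]$ and averaging over $s$ we get
\[
G_{j\alpha}(t)=Y_{j\alpha}+O\Bigl(\int_0^tp_1\Bigr),\qquad
Y_{j\alpha}=\frac1t\int_0^te^{s\cL^n}G_{j\alpha}(t-s)\,ds .
\]
The Kadison-Schwarz inequality, \eqref{eq:Gamma} and \eqref{eq:interp} give
$n^{-1}\sum_jY_{j\alpha}^*Y_{j\alpha}\le n\|A\|^2/(\gamma t)$. By Lemma \ref{le:symb}(d),
$\|G_{1\alpha}\|^2\le q^2\|n^{-1}\sum_jG_{j\alpha}^*G_{j\alpha}\|$. Therefore
$p_1(t)\le C\sqrt{N/t}\,\|A\|+C\int_0^tp_1$, and Gronwall's lemma leads to
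\begin{equation}\label{eq:sm}
\bigl\|\nabla\langle e^{t\cL^n}A\rangle\bigr\|_{n-1}\le C\sqrt{N/t}\,\|A\|\qquad(0<t\le1).
\end{equation}

For $n=N$ this is the first assertion. The second follows from \eqref{eq:der} and Gronwall's
lemma. For the third, write \eqref{eq:der} with $n=N$ in integral form and apply \eqref{eq:sm}
on $N-k$ sites. The singularity $(t-s)^{-1/2}$ is integrable. The last assertion follows by
splitting the final unit of time into $k$ equal parts.
\end{proof}

\subsubsection{Proof of Theorem \ref{th:Weyl}}\label{pf:Weyl}

\begin{proof}
We have $U_\xi=V_\xi^{\otimes N}$ with $V_\xi=e^{\ii\xi\cdot e/N}$. All remainders below grow
at most polynomially in the Fourier variables, and so they can be integrated against
$\hat\varphi$ and $\hat\psi$.

(i) The commutator $[M_\alpha,M_\beta]$ is $N^{-1}$ times a linear combination of the mean
fields. Hence, double commutators are $O(N^{-2})$, and the Baker-Campbell-Hausdorff formula with
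remainder gives
\[
U_\xi U_\eta=\bigl(1-\tfrac12[\xi\cdot M,\eta\cdot M]\bigr)U_{\xi+\eta}+O(N^{-2}).
\]
The commutator is $O(N^{-1})$, and it cancels on symmetrizing in $\xi,\eta$. In a product of
mean fields, coinciding sites contribute $O(N^{-1})$, which gives the claim on $[p]_N$.
Finally, $\|[U_\xi,A]\|\le\|[\xi\cdot M,A]\|\le C|\xi|\sd_1(A)/N$ by Lemma \ref{le:symb}(a).

(ii) At each site choose $\alpha\in\{1,\dots,m\}$ uniformly, measure $e_\alpha$, and record
$m$ times the outcome times the $\alpha$th unit vector. Let $\mu_\rho$ be the law of the
average of the records. Its characteristic function is $\rho(W_\xi^{\otimes N})$, where
$W_\xi$ is a contraction and $W_\xi=V_\xi+O(|\xi|^2/N^2)$. Thus
$W_\xi^{\otimes N}=U_\xi+O(|\xi|^2/N)$. The last two claims follow by cutting off $\varphi$
close to $K$, using $|\varphi|^2$ and (i) for the norm bound.

(iii) Integrating the identity
\[
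-\ii\partial_{\xi_\alpha}U_\xi=\Bigl(\int_0^1U_{s\xi}M_\alpha U_{s\xi}^*\,ds\Bigr)U_\xi
=\bigl(M_\alpha+\tfrac\ii2[\xi\cdot M,M_\alpha]+O(N^{-2})\bigr)U_\xi
\]
against $\hat\varphi$ we obtain
\begin{equation}\label{eq:pOp}
[p]_N\Op(\varphi)=\Op(p\varphi+N^{-1}Z_p\varphi)+O(N^{-2})
\end{equation}
for $p=y_\alpha$, where $Z_p$ is a differential operator of order at most one with polynomial
coefficients. Since
$(N-1)[y_\alpha y_\beta]_N=NM_\alpha M_\beta-[\langle e_\alpha e_\beta\rangle]_N$, equation
\eqref{eq:pOp} extends to $\deg p\le2$. On the other hand,
\[
(\cL_NU_\xi)U_\xi^*=\Sym\Bigl((N\ell+\ell')(V_\xi)V_\xi^*\otimes I
+\tfrac{N-1}2\,w(V_\xi^{\otimes2})(V_\xi^{\otimes2})^*\otimes I\Bigr).
\]
Taylor expansion in $\xi/N$ turns the right-hand side into
$[\ii\xi\cdot b+N^{-1}p_\xi]_N+O(N^{-2})$, where $p_\xi(y)$ has degree at most two in each of
$y$ and $\xi$, and $p_0=0$. Together with \eqref{eq:pOp}, this gives the expansion with an
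operator $\cD$ of order at most two such that $\cD1=0$. It is real because $\cL_N$ and $\Op$
commute with conjugation.

To identify the leading part, take $\varphi=\xi\cdot y$. Then $\Op(\varphi)=\xi\cdot M$ and
$\Op(\varphi^2)=(\xi\cdot M)^2$. The expansion and (i) give
$N\Gamma(\xi\cdot M)=\Op(\cD\varphi^2-2\varphi\cD\varphi)+O(N^{-1})$. A direct computation
gives $N\Gamma(\xi\cdot M)=[a(\xi)]_N+O(N^{-1})$, and $N\Gamma(\xi\cdot M)\ge\gamma|\xi|^2$ by
\eqref{eq:Gamma}. Now compare symbols, using $\langle U_\xi\rangle(x)=e^{\ii\xi\cdot x}+O(N^{-1})$.

(iv) By (iii) and variation of constants,
$P_t\Op(\varphi)=\Op(\varphi\circ\Phi_t)+O(N^{-1})$. Comparing one-site factors as in (ii) gives
$Q_u\Op(\varphi)=\Op(\varphi\circ\Psi_u)+O(N^{-1})$. For a unital completely positive map $S$,
Stinespring's theorem implies
\[
\|S(XY)-S(X)S(Y)\|^2\le\|X\|^2\,\|S(Y^*Y)-S(Y)^*S(Y)\| .
\]
For $Y=\Op(\varphi)$ and $S=P_t$ or $S=Q_u$, the last factor is $O(N^{-1})$ by (i).
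\end{proof}

\subsubsection{Proof of Theorem \ref{th:VC}}\label{pf:VC}

\begin{proof}
Put $b_2(y)=\Tr_2w_\star(y\otimes y)$ and
$\mathsf{c}(y)=w_\star(y\otimes y)-b_2\otimes y-y\otimes b_2$. Both partial traces of
$\mathsf{c}$ vanish. Applying the dual of $\cL_N$ to $y^{\otimes N}$ we see that, on symbols,
$\cL_N$ is exactly the operator
\[
f\longmapsto b\cdot\nabla f+N^{-1}\bigl((\ell'_\star y-b_2)\cdot\nabla f
+\tfrac12\mathsf{c}:\nabla^2f\bigr).
\]
The coefficients in the parentheses have degrees at most $2$ and $3$. We differentiate this
expression once or twice. By \eqref{eq:submult}, the terms in which a derivative falls on
these coefficients are $O(\sd_2/N)$ and $O(\sd_3/N)$, respectively. Using Lemma
\ref{le:symb}(b) for the terms containing $b'$ we get
\begin{equation}\label{eq:comm}
G^1(\cL_NA)=\cL_NG^1(A)+G^1(A)\Op(b')+O(\sd_2(A)/N)
\end{equation}
and
\[
G^2(\cL_NA)=\cL_NG^2(A)+G^2(A)\Op(b'\otimes I+I\otimes b')+G^1(A)\,b''+O(\sd_3(A)/N).
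\]

Let $G_t$ be either $G^1(P_tA)$, with $k=1$, or the pair $(G^1,G^2)(P_tA)$, with $k=2$. Then
\[
\dot G_t=\cL_NG_t+G_t\Op(B)+O(\bar\sd_{k+1}/N)
\]
for a matrix $B$ of affine functions. Let $J_s$ solve $\partial_sJ_s=(B\circ\Phi_s)J_s$ with
$J_0=I$. These are the variational equations of the flow. Hence $J_s=\Phi_s'$ if $k=1$, and
$J_s$ has the non-zero blocks $\Phi_s'$, $\Phi_s''$, $\Phi_s'\otimes\Phi_s'$ if $k=2$. Now
\begin{align*}
\frac d{ds}\bigl(P_s(G_{T-s})\Op(J_s)\bigr)
={}&P_s(G_{T-s})\Op((B\circ\Phi_s)J_s)-P_s(G_{T-s}\Op(B))\Op(J_s)\\
&+O_T(\bar\sd_{k+1}/N).
\end{align*}
By Theorem \ref{th:Weyl}(i) and (iv), the first two terms cancel up to
$O_T(N^{-1/2}\bar\sd_k)$. Integration over $[0,T]$ completes the proof.
\end{proof}

\subsubsection{Proof of Theorem \ref{th:along}}\label{pf:along}

\begin{proof}
We first show that, for $B\in\fA_N$,
\begin{equation}\label{eq:LG}
\cL_NB=G^1(B)\Op(b)+O(\sd_2(B)/N)=\Op(b)\,G^1(B)+O(\sd_2(B)/N).
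\end{equation}
We have $\cL_NB=\Sym(N\ell_1B+\ell_1'B+\frac{N-1}2w_{12}B)$. Expand
$B=\sum e_\alpha\otimes e_\beta\otimes B_{\alpha\beta}$. For $\alpha,\beta\ge1$, Lemma
\ref{le:symb} gives $B_{\alpha\beta}=O(\sd_2/N^2)$ and
$I\otimes I\otimes NB_{\alpha0}=G^1_\alpha(B)+O(\sd_2/N)$, and the same holds for
$B_{0\alpha}$. Substituting and symmetrizing we obtain \eqref{eq:LG} with $[b]_N$, which is
$\Op(b)+O(N^{-1})$.

Let $A_s=P_sA$ and $X_s=\Op(b)\,G^1(A_s)$. For $s\ge1$, Theorem \ref{th:smooth} and
\eqref{eq:LG} give $\cL_NA_s=X_s+O(1)$. Since $G^1_\alpha=N^{-1}\sum_jG_{j\alpha}$, inequality
\eqref{eq:Gamma} implies $X_s^*X_s\le CN\Gamma(A_s)$. For $t\ge2$,
\[
\cL_NA_t=\frac1{t-1}\int_0^{t-1}P_s(\cL_NA_{t-s})\,ds
=\frac1{t-1}\int_0^{t-1}P_s(X_{t-s})\,ds+O(1).
\]
By the Kadison-Schwarz inequality and \eqref{eq:interp},
$\|\cL_NA_t\|\le C(1+\sqrt{N/t})$. With \eqref{eq:LG}, this gives the first bound.

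Moreover, $\cL_NA_t=P_1(\cL_NA_{t-1})$, and so $G^1(\cL_NA_t)=O(\sqrt N)$. From
\eqref{eq:comm} we get $\cL_NG^1(A_t)=O(\sqrt N)$. Applying \eqref{eq:LG} to the entries of
$G^1(A_t)$, with error $O(\sd_3(A_t)/N)=O(\sqrt N)$, yields the second bound.
\end{proof}

\subsection{Proof of Theorem \ref{th:spec}}\label{pf:spec}

We use the smooth form of Conley's theorem \cite{FP}: a smooth flow on a compact manifold has a
smooth Lyapunov function whose derivative along the flow is negative off the chain recurrent
set. Since $K$ is a trapping region, we may apply it to an extension of $b$ to the sphere. Thus,
there is a smooth $F$ with $b\cdot\nabla F<0$ on $K\setminus\cR$. Note that $\cR$ lies in the
interior of $K$.

First, we show that the system spends a time $o(N)$ away from the attractors.

\begin{lemma}\label{le:occ}
Let $\tau>0$, and let the smooth function $\varphi$ vanish on $\cZ$. Then
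\[
\lim_{N\to\infty}\ \sup_\rho\frac1N\int_0^{N\tau}|\rho_t(\Op(\varphi))|\,dt=0 .
\]
\end{lemma}

\begin{proof}
Take any sequence of initial states, and let $\mu$ be a weak limit point of
$(N\tau)^{-1}\int_0^{N\tau}\mu_{\rho_t}dt$. It is enough to prove $\mu(\cZ)=1$. Since $\Op$
annihilates functions that vanish near $K$, we have $\mu(K)=1$. Integrating
$\frac d{dt}\rho_t(\Op(F))$ gives $\int b\cdot\nabla F\,d\mu=0$, and hence $\mu(\cR)=1$.

Let $\mathcal{O}\subset\cR$ be a non-attracting orbit. Its local stable manifold $W$ has
positive codimension. Near $\mathcal{O}$ set $U=\int_0^T\dist(\Phi_t(\cdot),W)^2dt$. Then
\[
b\cdot\nabla U=\dist(\Phi_T(\cdot),W)^2-\dist(\cdot,W)^2
\]
vanishes to second order on $W$. For large $T$, its Hessian normal to $W$ is positive definite
near $\mathcal{O}$. In local coordinates in which $W=\{v=0\}$, it equals $v\cdot Hv$ with $H$
smooth and positive definite. By a partition of unity, $b\cdot\nabla U$ is a finite sum of
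squares of smooth functions near $\mathcal{O}$. On $\mathcal{O}$ we have $U=0$, $\nabla U=0$
and $0\ne\nabla^2U\ge0$, so that $\cD U\ge c$ there.

Let $0\le\chi\le1$ be a cutoff equal to $1$ near $\mathcal{O}$, supported in this neighborhood
and away from $\cR\setminus\mathcal{O}$. Choose a smooth $\zeta\ge0$, supported in the
interior of $K\setminus\cR$, with $\zeta^2\ge1+|b\cdot\nabla\chi^2|$ on the support of
$\nabla\chi$. Choose $C_1$ with $-C_1b\cdot\nabla F\ge\zeta^2$ near $K$. For $h>0$ put
$\psi_h(s)=hs/(1+hs)$ and $\phi=\chi^2\psi_h(U)-C_1F$. Then
\[
b\cdot\nabla\phi=\chi^2\psi_h'(U)\,b\cdot\nabla U
+\bigl(\psi_h(U)\,b\cdot\nabla\chi^2+\zeta^2\bigr)
+\bigl(-C_1b\cdot\nabla F-\zeta^2\bigr).
\]
The first two terms are sums of squares of smooth functions. The third is non-negative and
does not depend on $h$. Hence $\Op(b\cdot\nabla\phi)\ge-C_2/N-C_h/N^2$, with $C_2$ independent
of $h$. Integrating $\frac d{dt}\rho_t(\Op(\phi))$ over $[0,N\tau]$ and passing to the limit we
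get
\[
\tau\int\cD\phi\,d\mu\le2\sup_K|\phi|+C_2\tau .
\]
The right-hand side is bounded in $h$, whereas $\cD\phi\ge ch\mathbf{1}_{\mathcal{O}}-C$ on
$\cR$. Letting $h\to\infty$ gives $\mu(\mathcal{O})=0$.
\end{proof}

On the basin of $\cZ_j$, the function $F$ attains its minimum exactly on $\cZ_j$. Near $\cZ_j$
we put $\chi_j=\vartheta(F-F|_{\cZ_j})$, where $\vartheta$ decreases from $1$ to $0$ in a short
interval to the right of $0$, and $-\vartheta'$ is the square of a smooth function. Extending
by zero, we obtain smooth functions $0\le\chi_j\le1$ with disjoint supports, contained in the
basins and as close to $\cZ_j$ as we wish, such that
\[
\chi_j=1\text{ near }\cZ_j,\qquad b\cdot\nabla\chi_j=s_j^2,\qquad s_j\text{ real and smooth}.
\]
Set $\chi=\sum_j\chi_j$. For each mode let $\varphi_{jk}=\chi_je^{\ii k\theta_j}$, and let
$g_{jk}$ be its restriction to $\cZ$. Define $R:\fA_N\to C(\cZ)$ by
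$RA=\langle A\rangle|_\cZ$. Let $\cT_t$ be the semigroup on $C(\cZ)$ with
$\cT_tg_{jk}=e^{z_{jk}t}g_{jk}$. On each cycle, $\cT_t$ is a rotation composed with convolution
by a heat kernel. Both $R$ and $\cT_t$ are contractions.

\begin{lemma}\label{le:modes}
Fix $\tau>0$.
\begin{itemize}
\item[(a)] If $\varphi$ is smooth and vanishes on $\cZ$, then
$\|P_t(X\Op(\varphi))\|\le o(1)\|X\|$, uniformly in $X$ and $t\ge N\tau$.
\item[(b)] For each mode,
$\sup_{t\le N\tau}\|RP_t\Op(\varphi_{jk})-\cT_tg_{jk}\|_\infty\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\cD\chi_j$ vanishes on $\cZ$, Theorem \ref{th:Weyl} and Lemma \ref{le:occ} give
\begin{equation}\label{eq:mono}
\rho_{t_2}(\Op(\chi_j))-\rho_{t_1}(\Op(\chi_j))=\int_{t_1}^{t_2}\rho_t(\Op(s_j)^2)\,dt+o(1),
\end{equation}
uniformly in $\rho$ and $0\le t_1\le t_2\le N\tau$. So $\rho_t(\Op(\chi))$ is non-decreasing up
to $o(1)$, and its time average tends to $1$ by Lemma \ref{le:occ}. Therefore
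$\|P_{N\tau}\Op(1-\chi)\|\to0$. Given $\varepsilon>0$, we can choose the $\chi_j$ so that
$|\varphi|^2\le\varepsilon+C(1-\chi)$ near $K$. Now (a) follows from
$\|P_t(XY)\|^2\le\|X\|^2\|P_t(Y^*Y)\|$.

For (b), let $\rho=x^{\otimes N}$ with $x\in\cZ$. Then $\rho(\Op(\chi))=1+o(1)$ and
$\Op(\chi)\le1+o(1)$. Summing \eqref{eq:mono} over $j$ we obtain, for every $j$,
\begin{equation}\label{eq:flux}
\int_0^{N\tau}\rho_t(\Op(s_j)^2)\,dt=o(1).
\end{equation}
This settles the case $k=0$. Let $k\ne0$. On $\cZ_j$,
\[
\cD e^{\ii k\theta_j}=\bigl(\ii k\cD\theta_j-\tfrac12k^2a(\nabla\theta_j)\bigr)e^{\ii k\theta_j},
\]
and the factor in parentheses has mean $\ii k\delta_j-k^2D_j$. Hence, there is a smooth
periodic function $h$ such that $\omega_jh'(\theta_j)$ equals this mean minus that factor. For
$\tilde\varphi=\varphi_{jk}(1+h(\theta_j)/N)$ we get
\[
(\cL_N-z_{jk})\Op(\tilde\varphi)=\Op(s_j^2e^{\ii k\theta_j})+N^{-1}\Op(\psi)+O(N^{-2}),
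\]
where $\psi$ is smooth, independent of $N$, and zero on $\cZ$. The functions
$s_j^2(2\pm\cos k\theta_j)$ and $s_j^2(2\pm\sin k\theta_j)$ are squares of smooth functions,
and so
\[
|\rho_t(\Op(s_j^2e^{\ii k\theta_j}))|\le C\rho_t(\Op(s_j)^2)+O(N^{-2}).
\]
By \eqref{eq:flux} and Lemma \ref{le:occ}, $e^{-z_{jk}t}\rho_t(\Op(\tilde\varphi))$ is constant
on $[0,N\tau]$ up to $o(1)$, uniformly in $x$.
\end{proof}

Lemma \ref{le:modes} only concerns smooth observables. The next lemma reaches all of them.

\begin{lemma}\label{le:reg}
Fix $\tau>0$, and consider $B=P_tA$ with $A\in\fA_N$, $\|A\|\le1$ and $t\ge N\tau$. The
functions $RB$ are uniformly Lipschitz on $\cZ$. Moreover,
\begin{equation}\label{eq:det}
\|P_s(B-\Op(\varphi))\|\le\sup_\cZ|\langle B\rangle-\varphi|+o(1),
\end{equation}
uniformly in $B$, in $s\ge N\tau$, and in $\varphi$ in a bounded set of smooth functions.
\end{lemma}

\begin{proof}
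Write $f=\langle B\rangle$. By Theorem \ref{th:along} and \eqref{eq:eval},
$|b\cdot\nabla f|\le C$ on $K$. This is the Lipschitz bound.

\emph{Step 1: derivatives near $\cZ$.} We claim that
\begin{equation}\label{eq:loc}
\|G^1(B)\Op(\chi)\|\le C,\qquad\|G^2(B)\Op(\chi)\|\le C\sqrt N .
\end{equation}
Near the support of $\chi$ write $\Phi_T'=(b\circ\Phi_T)\otimes\eta+H_T$, where
$\eta=\nabla\theta_j/\omega_j$ near a cycle and $\eta=0$ near an equilibrium. For any vector
$v$, the vector $v-(\eta\cdot v)b$ is tangent to an isochron in the first case, and it is
contracted by the flow in both cases. Hence $H_T\to0$ uniformly as $T\to\infty$. For large $T$
we also have $\chi\circ\Phi_T=1$ near the support of $\chi$.

Let $G^k_t=G^k(P_tA)$ and $t\ge N\tau/2$. By Theorems \ref{th:smooth}, \ref{th:Weyl} and
\ref{th:VC},
\[
G^1_{t+T}\Op(\chi)=P_T(G^1_t\Op(b))\Op(\chi\eta)+P_T(G^1_t\Op(\chi))\Op(\chi H_T)+O_T(1).
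\]
The first term is $O(1)$ by Theorem \ref{th:along}. For $k=2$, the term with $\Phi_T''$, the
remainder, and all terms containing a factor $b\circ\Phi_T$ are $O_T(\sqrt N)$ by the same
theorems. Thus
\[
G^2_{t+T}\Op(\chi)=P_T(G^2_t\Op(\chi))\Op(\chi H_T\otimes H_T)+O_T(\sqrt N).
\]
For a fixed large $T$ we conclude that
\[
\|G^k_{t+T}\Op(\chi)\|\le\tfrac12\|G^k_t\Op(\chi)\|+CN^{(k-1)/2}\qquad(k=1,2).
\]
Iterating about $N\tau/(2T)$ times from the bound $CN^{k/2}$ gives \eqref{eq:loc}.

\emph{Step 2: $B$ is locally scalar.} Fix $r_0>0$ such that $\chi=1$ on the ball of radius
$2r_0$ around each $x\in\cZ$. Let $\psi_x$ be translates of a fixed cutoff, supported in this
ball and equal to $1$ on the ball of radius $r_0$. Since $\chi\circ\Psi_u=1$ on the support of
$\psi_x$, Theorem \ref{th:Weyl}(iv) and \eqref{eq:loc} give
\[
\|Q_u(G^k(B))\Op(\psi_x)\|\le CN^{(k-1)/2}\qquad(k=1,2).
\]
We have $f(y)-f(x)=\int_0^1(y-x)\cdot Q_u\nabla f(y)\,du$. Applying Lemma \ref{le:symb}(c) and
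then (b), with $\mathsf{s}=(s_{\alpha\beta})$, we get
\[
B-f(x)=\int_0^1\Bigl(Q_u(G^1(B))(M-x)-\frac uN\,Q_u(G^2(B))\Op(\mathsf{s})\Bigr)du
+O(\sd_3(B)/N^2).
\]
The remainder is $O(N^{-1/2})$. Let $0\le\phi\le1$ be smooth and supported in the ball of radius
$\varepsilon<r_0$ around $x$. Multiply on the right by $\Op(\phi)$. Up to $O(N^{-1})$,
\[
(M-x)\Op(\phi)=\Op(\psi_x)\Op((y-x)\phi),\qquad
\Op(\mathsf{s})\Op(\phi)=\Op(\psi_x)\Op(\mathsf{s}\phi).
\]
Therefore
\begin{equation}\label{eq:scalar}
\|(B-f(x))\Op(\phi)\|\le C\varepsilon+o(1),
\end{equation}
with $C$ independent of $\varepsilon$, $x$ and $\phi$.

\emph{Step 3: gluing.} Choose finitely many $x_i\in\cZ$ and smooth functions
$0\le\phi_i,\tilde\phi_i\le1$ supported in the $\varepsilon$-ball around $x_i$, such that
$\tilde\phi_i\phi_i=\phi_i$, $\sum\phi_i^2\le1$, and $\sum\phi_i^2=1$ on $\cZ$. Put
$X=B-\Op(\varphi)$. By Theorem \ref{th:Weyl}(i),
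\[
X\Op\Bigl(\sum_i\phi_i^2\Bigr)=\sum_i\Op(\phi_i)\bigl(X\Op(\tilde\phi_i)\bigr)\Op(\phi_i)+o(1).
\]
The norm of the last sum is at most
$\max_i\|X\Op(\tilde\phi_i)\|\cdot\|\sum_i\Op(\phi_i)^2\|$. By \eqref{eq:scalar}, this is at
most $\sup_\cZ|f-\varphi|+C\varepsilon+o(1)$. By Lemma \ref{le:modes}(a),
$P_s(X\Op(1-\sum\phi_i^2))=o(1)$. Since $\varepsilon$ is arbitrary, \eqref{eq:det} follows.
\end{proof}

We can now factor the semigroup through $C(\cZ)$.

\begin{lemma}\label{le:fact}
Fix $0<\tau<\tau'$. There are linear maps $I_N:C(\cZ)\to\fA_N$ with $\|I_N\|\le1+o(1)$ such
that, uniformly for $s,t\in[N\tau,N\tau']$ and in the norm of operators on $\fA_N$,
\begin{equation}\label{eq:fact}
P_{s+t}-P_sI_NRP_t\to0,\qquad RP_{s+t}-\cT_sRP_t\to0 .
\end{equation}
Moreover, $RP_sI_Ng-\cT_sg\to0$, uniformly in these $s$ and in $g$ in any compact subset of
$C(\cZ)$.
\end{lemma}

\begin{proof}
For $g\in C(\cZ)$, let $\Pi_ng=\sum c_{jk}g_{jk}$ be its Fej\'er mean of order $n$ on each
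cycle, with the values at equilibria unchanged. Put $I_N^ng=\Op(\sum c_{jk}\varphi_{jk})$. For
fixed $n$ and $\|g\|_\infty\le1$, the functions $\sum c_{jk}\varphi_{jk}$ lie in a bounded
subset of a finite-dimensional space, and their modulus is at most $1$. By Theorem
\ref{th:Weyl}(ii) and Lemmata \ref{le:modes} and \ref{le:reg},
\begin{gather*}
\|I_N^n\|\le1+o(1),\qquad\|RP_sI_N^n-\cT_s\Pi_n\|=o(1),\\
\|P_s(B-I_N^nRB)\|\le\|RB-\Pi_nRB\|_\infty+o(1).
\end{gather*}
These estimates remain true if $n=n(N)\to\infty$ slowly enough. Let $I_N=I_N^{n(N)}$. The
functions $RB$ form a relatively compact set, and $\Pi_n\to\mathrm{id}$ uniformly on compact
sets. This gives the first limit and the last claim, and together they give the second limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:spec}]
By Theorem \ref{th:nonsym}, the eigenvalues on the invariant complement $\ker\Sym$ of $\fA_N$
have real part at most $-c$. So we work on $\fA_N$. It suffices to prove the conclusion along
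some subsequence of any given subsequence.

\emph{Location.} Let $\cL_NA_N=z_NA_N$, with $\|A_N\|=1$ and $\Re z_N>-\Lambda/N$. The first
limit in \eqref{eq:fact}, with $s=t=N$, gives $\|RA_N\|_\infty\ge e^{-2\Lambda}-o(1)$. Since
$A_N=e^{-Nz_N}P_NA_N$, Lemma \ref{le:reg} shows that $RA_N$ converges along a subsequence to
some $g\ne0$. Choose a mode $(j,k)$ at which the Fourier coefficient of $g$ is non-zero. The
second limit in \eqref{eq:fact} gives $e^{(z_N-z_{jk})s}\to1$, uniformly for $s\in[N,2N]$. This
forces $N(z_N-z_{jk})\to0$, and so $k^2D_j<\Lambda$. Hence, every eigenvalue in the half-plane
is within $o(1/N)$ of one of the finitely many numbers $z_{jk}$ with $k^2D_j<\Lambda$.

\emph{Multiplicity.} Call two of these modes equivalent if their values of $z_{jk}$ agree for
all $N$. Let $t=t_N=N\tau+s_0$, and pass to a subsequence along which all
$e^{3\ii\omega_jN\tau}$ converge. Then the limits $\zeta_{jk}=\lim e^{3z_{jk}t}$ exist. We
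choose $\tau$ so that distinct values of $\ii k\delta_j-k^2D_j$ give distinct exponentials.
After extracting the subsequence, we choose $s_0\ge0$ so as to separate distinct frequencies
$k\omega_j$. In this way, inequivalent modes with $k^2D_j<\Lambda$ have different
$\zeta_{jk}$. The operators $\cT_{3t}$ converge in norm to a compact Fourier multiplier $\cT$,
whose non-zero eigenvalues are the $\zeta_{jk}$.

Put $J_N=P_tI_N\cT_t$ and $R_N=RP_t$. These operators are uniformly bounded, and the images of
the unit ball under the $\cT_t$ lie in a fixed compact set. By Lemma \ref{le:fact},
\[
\|P_{3t}-J_NR_N\|\to0,\qquad\|R_NJ_N-\cT\|\to0 .
\]
The operators $J_NR_N$ and $R_NJ_N$ have the same non-zero eigenvalues, with the same algebraic
multiplicities, and
\[
(\zeta-J_NR_N)^{-1}=\zeta^{-1}\bigl(1+J_N(\zeta-R_NJ_N)^{-1}R_N\bigr).
\]
This resolvent is therefore uniformly bounded on compact sets that avoid the spectrum of $\cT$
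and the origin. So the Riesz projections of $P_{3t}$ and $J_NR_N$ on a small circle around
$\zeta_{jk}$ differ by $o(1)$ in norm, and they have equal rank. It follows that the number of
eigenvalues $z$ of $\cL_N$ with $e^{3zt}$ inside this circle equals the number of modes
equivalent to $(j,k)$. These eigenvalues satisfy $\Re z>-\Lambda/N$. By the first part and the
choice of $\tau$ and $s_0$, they are exactly those within $o(1/N)$ of $z_{jk}$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:mix}}\label{pf:mix}

\begin{proof}
The number $2\Delta_N(t)$ is the supremum of $\|P_tA-\pi_N(A)\|$ over Hermitian $A$ with
$\|A\|\le1$. By Theorem \ref{th:nonsym} we may restrict to $A\in\fA_N$. Fix $\eta>0$, and let
$\bar g$ be the mean of $g=RP_{N\eta}A$ on the cycle. For $\tau>2\eta$, combining
\eqref{eq:det} for $\varphi=\bar g$ with \eqref{eq:fact} gives
\[
\|P_{N\tau}A-\bar g\|\le\|\cT_{N(\tau-2\eta)}g-\bar g\|_\infty+o(1)\le2\Delta(\tau-2\eta)+o(1).
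\]
Applying $\pi_N$ and taking $\tau$ arbitrarily large, we find $\pi_N(A)=\bar g+o(1)$,
uniformly in $A$. Hence $\limsup\Delta_N(N\tau)\le\Delta(\tau-2\eta)$, and we let $\eta\to0$.

Next, let $A=\Op(\chi\,h(\theta_1))$, where $h$ is a real trigonometric polynomial with
$|h|\le1$ and mean $\bar h$. By Lemma \ref{le:modes}(b) and the above, $\pi_N(A)\to\bar h$ and
\[
\|P_{N\tau}A-\pi_N(A)\|\ge\|\cT_{N\tau}h-\bar h\|_\infty-o(1).
\]
The last norm does not depend on $N$, and its supremum over $h$ is $2\Delta(\tau)$. This proves
the lower bound.

Finally, let $p$ be a polynomial. Approximate $p$ on the cycle by trigonometric polynomials and
use Lemma \ref{le:modes}(a). It follows that $\pi_N([p]_N)$ converges to the mean of $p$ on the
cycle. Since $\pi_N$ is permutation-invariant, this is the claim on the marginals.
\end{proof}

\subsection{Proof of Theorem \ref{th:eq}}\label{pf:eq}

\begin{proof}
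By compactness and the variational equations, for every $\varepsilon>0$,
\[
\epsilon_T:=\sup_K\bigl(|\Phi_T-x_*|+|\Phi_T'|+|\Phi_T''|\bigr)
\le C_\varepsilon e^{-(\lambda-\varepsilon)T}.
\]
Below, $T$ is fixed as $N\to\infty$, and $C$ does not depend on $T$. Lemma \ref{le:symb}(b)
gives $\sd_k\le\max_{i\le k}\|G^i\|+C\sd_{k+1}/N$ for $k=1,2$.

\emph{Upper bounds.} Let $A\in\fA_N$ and $B=P_1A$. By Theorem \ref{th:smooth},
\begin{equation}\label{eq:lag}
\sup_{s\le T}\sd_{k+1}(P_sB)\le C_T\sqrt N\,\sd_k(A)\qquad(k=1,2).
\end{equation}
So Theorem \ref{th:VC}, applied to $B$, gives
$\sd_1(P_{T+1}A)\le(C\epsilon_T+o(1))\sd_1(A)$. Iterating this with $T$ large, and using Lemma
\ref{le:symb}(a) and Theorem \ref{th:smooth}, we obtain for $N\ge N_\varepsilon$ and $t\ge1$
\[
\|P_tA-\pi_N(A)\|\le C\sd_1(P_tA)\le C_\varepsilon\sqrt N\,e^{-(\lambda-2\varepsilon)t}\|A\| .
\]
This proves the case $s>1$. With Theorem \ref{th:nonsym}, it also proves the last sentence of
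the theorem.

\emph{The gap.} We equip $\fA_N/\mathbb{C}I$ with the norm $\sd_2$, and we set
$v(A)=\nabla\langle P_1A\rangle(x_*)$. Taylor's formula at $x=x_*$, Lemma \ref{le:symb}(b) and
\eqref{eq:lag} give
\[
G^1(B)=v(A)+\int_0^1Q_u(G^2(B))\,du\,(M-x_*)+o(1)\,\sd_2(A).
\]
By Theorem \ref{th:Weyl}(iv),
\[
P_T(G^1(B))=v(A)+X\Op(\Phi_T-x_*)+o(1)\,\sd_2(A),\qquad\|X\|\le C\sd_2(A).
\]
We insert this into Theorem \ref{th:VC}. Evaluating symbols at $x_*$ by \eqref{eq:eval} yields
\begin{equation}\label{eq:v}
v(P_TA)=v(A)\,e^{Tb'(x_*)}+o(1)\,\sd_2(A).
\end{equation}
Taking norms instead yields
\begin{equation}\label{eq:ker}
\sd_2(P_{T+1}A)\le(C\epsilon_T^2+o(1))\,\sd_2(A)\qquad\text{if }v(A)=0 .
\end{equation}
Theorem \ref{th:VC} also gives $v(\xi\cdot M)=\xi\,e^{b'(x_*)}+o(1)|\xi|$. Thus $v$ has a
uniformly bounded right inverse, and $\fA_N/\mathbb{C}I\cong\mathbb{C}^m\oplus\ker v$ with
uniformly equivalent norms. By \eqref{eq:v} and \eqref{eq:ker}, in this decomposition $P_{T+1}$
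differs by $o(1)$ from a bounded block triangular operator. One diagonal block is
$e^{(T+1)b'(x_*)}$, and the other has norm at most $C\epsilon_T^2$. Fix $T$ so large that
$C\epsilon_T^2<\frac12e^{-\lambda(T+1)}$. Comparing Riesz projections, we see that the spectral
radius of $P_{T+1}$ on the quotient tends to $e^{-\lambda(T+1)}$. That is,
$\gap(\cL_N|_{\fA_N})\to\lambda$.

\emph{Lower bound.} We follow Wilson's method \cite{Wilson}. Let $\cL_NA=zA$, with
$A=[f]_N$, $\Re z\to-\lambda$ and $\sd_2(A)=1$. Then $\pi_N(A)=0$. The block structure gives
$e^{(T+1)\Re z}\le C_T|v(A)|+C\epsilon_T^2+o(1)$, and hence $|\nabla f(x_*)|\ge c$. Since
$|\nabla^2f|\le C$ on $K$ and $x_*$ is an interior point, $|f(x)|\ge c$ for some $x\in K$. Put
$\rho=x^{\otimes N}$, so that $|\rho_t(A)|\ge ce^{t\Re z}$.

A one-site term of $\Gamma(A)$ depends only on $A-E_jA$, and a two-site term only on
$A-E_iE_jA$. By Lemma \ref{le:symb}(a), $\|\Gamma(A)\|\le C/N$. Replacing the sites one at a
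time by $x$ decomposes $A-\rho(A)$ into $N$ increments of norm $O(1/N)$, which are orthogonal
for the form $\rho(X^*Y)$. So $\rho(A^*A)-|\rho(A)|^2\le C/N$. From \eqref{eq:interp},
\[
\rho_t(A^*A)-|\rho_t(A)|^2\le\frac CN+\frac CN\int_0^te^{2(t-s')\Re z}\,ds'\le\frac CN .
\]
The same holds for $A^*$, and also for $\pi_N$ on letting $t\to\infty$. At
$t=s(\log N)/(2\lambda)$ with $s<1$ we have $\sqrt N\,|\rho_t(A)|\to\infty$. By Chebyshev's
inequality, measuring the Hermitian or the anti-Hermitian part of $A$ distinguishes $\rho_t$
from $\pi_N$ with probability tending to $1$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:laser}}\label{pf:laser}

\begin{proof}
Hypothesis \ref{h:noise} holds because $\sigma^\pm,\sigma^3$ span the traceless matrices. For
$S=\Tr(x\sigma^-)$, $Z=\Tr(x\sigma^3)$ and $Y=|S|^2$, equation \eqref{eq:MF} reads
\[
\dot S=\bigl(\tfrac\nu2(Z-Z_0)-\ii\omega\bigr)S,\qquad
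\dot Z=-\gamma_\parallel(Z-d)-2\nu Y .
\]
If $d<Z_0$, then $2Y+(Z-d)^2/2$ has derivative $-2\nu(Z_0-d)Y-\gamma_\parallel(Z-d)^2$. So
$(S,Z)=(0,d)$ attracts every orbit, and linearization gives $\lambda$.

Let $d>Z_0$ and $Y_0=\gamma_\parallel(d-Z_0)/(2\nu)$. For $Y>0$, the function
$2(Y-Y_0\log Y)+(Z-Z_0)^2/2$ has derivative $-\gamma_\parallel(Z-Z_0)^2$. By LaSalle's
principle, every orbit with $S\ne0$ tends to the cycle $\{Y=Y_0,\ Z=Z_0\}$. The cycle is
hyperbolic, since the Jacobian in $(Y,Z)$ has trace $-\gamma_\parallel$ and determinant
$2\nu^2Y_0$. The orbits with $S=0$ tend to the hyperbolic saddle $(0,d)$. The cycle and the
saddle form an attractor-repeller pair, and so Hypothesis \ref{h:MS} holds.

The asymptotic phase is $\theta_1=-\arg S$. At the point of the cycle where $S>0$ we have
$\nabla\theta_1\cdot e=\sigma^2/(2\sqrt{Y_0})$, with $\sigma^2$ the second Pauli matrix. From
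\eqref{eq:a}, $a(\nabla\theta_1)=(2\gamma_\perp+\nu Z_0^2)/(4Y_0)$, and this is constant along
the cycle by symmetry. Using $\nu Z_0=2\gamma_\perp$ we obtain $D_1$.
\end{proof}

\end{document}
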